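\documentclass[12pt]{article}
\usepackage[colorlinks]{hyperref}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\VV}{\mathfrak{V}}

\begin{document}

\title{On Amalgamation and Interpolation for $\nabla$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akbar Tabatabai, Alizadeh and Memarzadeh studied six equational conditions on $\nabla$-algebras and proved the amalgamation property for some of the varieties they define. We settle the problem for every combination of these conditions, with or without the Heyting implication in the signature. Such a variety has the amalgamation property iff it has deductive interpolation iff its members are normal and distributive. It has superamalgamation iff it has strong amalgamation iff its members are normal and Heyting. We also determine which of the varieties have Craig interpolation and which are closed under the Dedekind-MacNeille completion. In particular, Heyting algebras with an adjoint pair of modalities have Craig interpolation, but neither deductive interpolation nor amalgamation.
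\end{abstract}

\section{Introduction}

\subsubsection*{Varieties of $\nabla$-algebras}

A $\nabla$-algebra is a bounded lattice with operations $\nabla$ and $\to$ such that $\nabla c \wedge a \leq b$ iff $c \leq a \to b$. The notion goes back to \cite{ImSpace}, where it is used to represent abstract implications. The choice $\nabla=id$ gives Heyting algebras and the choice $\nabla=0$ gives bounded lattices.

In \cite{OGHI}, Akbar Tabatabai, Alizadeh and Memarzadeh organized the theory around six conditions. These are distributivity $(D)$, normality $(N)$, meaning that $\nabla$ preserves finite meets, the inequalities $a \leq \nabla a$ $(R)$ and $\nabla a \leq a$ $(L)$, and the surjectivity $(Fa)$ and injectivity $(Fu)$ of $\nabla$. A set $C$ of conditions defines a variety $\V(C)$, and a variety $\V_H(C)$ whose members also carry a Heyting implication. We call these the \emph{basic varieties}. For instance, $\V_H(\varnothing)$ consists of the Heyting algebras with an adjunction $\nabla \dashv \Box$, which model the logic of \cite{DJK}, and $\V_H(N)$ is the algebraic counterpart of dynamic topological systems. In the latter setting, $(Fu)$ reflects that the dynamism is onto, and $(Fa)$ together with $(Fu)$ that it is reversible.

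\subsubsection*{Amalgamation and Interpolation}

Amalgamation is well understood for the two classes that $\nabla$-algebras unify. The varieties of Heyting algebras with the property were determined by Maksimova \cite{Mak} and the varieties of lattices by Day and Je\v{z}ek \cite{DJ}. With modalities, the answer depends on the axioms. Almeida, Bezhanishvili and Lemal recently proved superamalgamation for modal lattices \cite{ABL} and refuted interpolation for Fischer Servi's logic \cite{ABLFS}. See \cite{Met} for a survey of the connection between amalgamation and interpolation.

For $\nabla$-algebras, \cite[Theorem 6.10]{OGHI} shows that $\V(C,D,N)$ and $\V_H(C,N)$ have the amalgamation property if $C \subseteq \{R,L,Fa\}$. Deductive interpolation for the corresponding logics is derived in \cite{OGHII}. Later, Akbar Tabatabai, Alizadeh and Mahmoudian \cite{CutFree} used a cut-free calculus to prove Craig and deductive interpolation for the logic of $\V_H(N)$. All these results assume normality and distributivity, and they leave out $(Fu)$.

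\subsubsection*{Our Contribution}

We show that the exclusion of $(Fu)$ is unnecessary, while normality and distributivity cannot be dropped in any basic variety. More generally, we decide amalgamation (AP), strong amalgamation, superamalgamation, deductive interpolation (DIP), Craig interpolation (CIP) and closure under the Dedekind-MacNeille completion (DM) for all basic varieties. The results are Theorems \ref{DM}, \ref{MainAP} and \ref{MainCIP}, and the following table summarizes them. Adding one of $(R)$ and $(L)$ to a variety does not change its row, and with this convention the table covers every basic variety.

\begin{center}
\small
\begin{tabular}{l|c|c|c|c}
 & AP, DIP & strong, super & CIP & DM\\ \hline
all members normal and Heyting & yes & yes & yes & yes\\
$\V(D,N)$ & yes & no & yes & no\\
$\V(N)$, $\V_H(\varnothing)$ & no & no & yes & yes\\
$\V(D)$ & no & no & yes & no\\
$\V(Fa)$, $\V_H(Fa)$, $\V_H(Fu)$ & no & no & no & yes\\
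$\V(\varnothing)$, $\V(Fu)$ & no & no & no & yes\\
$\V(D,Fu)$ & no & no & no & no
\end{tabular}
\end{center}

\noindent The positive entries of the last column are due to \cite{OGHI}, and the other known cases are those recalled above.

After the preliminaries in Section \ref{Prel}, we prove superamalgamation in Section \ref{Super}. As in \cite{Mak,OGHI}, we start from the pullback of the dual frames, but we keep only a part of it, on which the dynamism remains surjective. In Section \ref{Towers}, we build $\nabla$-algebras from sequences of lattices. This construction is the source of all our counterexamples, and its first application is to completions. Section \ref{Amalg} completes the classification for amalgamation and deductive interpolation. Finally, Section \ref{Craig} treats Craig interpolation. There, we adapt the classical Artin glueing construction \cite{Wraith} to show that inclusions of free algebras are of a special kind, and that such inclusions can be amalgamated in several varieties without the amalgamation property.

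\section{Preliminaries}\label{Prel}

In this section, we fix the notation and state the results of \cite{OGHI} that we use. We write $A$ for the carrier of an algebra $\A$, $U(P)$ for the lattice of upsets of a poset $P$, and $\wp(Q)$ for the powerset of $Q$. Principal ideals and filters are written $(a]$ and $[a)$.

A \emph{$\nabla$-algebra} is a bounded lattice with a unary operation $\nabla$ and a binary operation $\to$ such that
\[
\nabla c \wedge a \leq b \quad \text{iff} \quad c \leq a \to b.
\]
We put $\Box a=1 \to a$, so that $\nabla \dashv \Box$. The algebra is \emph{distributive} $(D)$ or \emph{Heyting} if its lattice is so, and the Heyting implication is written $\supset$. It is \emph{normal} $(N)$ if $\nabla$ preserves $1$ and $\wedge$. It is \emph{right} $(R)$, \emph{left} $(L)$, \emph{faithful} $(Fa)$ or \emph{full} $(Fu)$ if it satisfies, respectively,
\[
a \leq \nabla a, \qquad \nabla a \leq a, \qquad \nabla \Box a=a, \qquad \Box \nabla a=a.
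\]
The last two identities are equivalent to the surjectivity and the injectivity of $\nabla$, respectively. For $C \subseteq \{D,N,R,L,Fa,Fu\}$, the $\nabla$-algebras satisfying $C$ form a variety $\V(C)$. Its Heyting members, with $\supset$ added to the signature, form a variety $\V_H(C)$ \cite[Theorem 3.17]{OGHI}. These are the \emph{basic varieties defined by $C$}. We call a basic variety normal, distributive or Heyting if all its members are so. The letter $X$ always stands for one of $R,L$ and the letter $Y$ for one of $Fa,Fu$.

Since $\nabla$ and $\nabla(-) \wedge x$ are left adjoints, they preserve joins. Hence, every $\nabla$-algebra satisfies the \emph{splitting law}
\begin{equation}\label{S}
x \wedge (\nabla c \vee \nabla d)=(x \wedge \nabla c) \vee (x \wedge \nabla d). \tag{S}
\end{equation}

\begin{lemma}\label{Collapse}
\begin{description}
\item[$(i)$] A faithful and full $\nabla$-algebra is normal. A right and left $\nabla$-algebra is faithful and full.
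\item[$(ii)$] A faithful $\nabla$-algebra is Heyting, with $a \supset b=\nabla(a \to b)$.
\item[$(iii)$] A normal and full $\nabla$-algebra is Heyting, with $a \supset b=\nabla a \to \nabla b$.
\end{description}
\end{lemma}
\begin{proof}
In $(i)$, $\nabla$ is an order automorphism in the first case and the identity in the second. Part $(ii)$ is proved in \cite[Corollary 3.15]{OGHI}. For $(iii)$, we have $c \leq \nabla a \to \nabla b$ iff $\nabla(c \wedge a) \leq \nabla b$ iff $c \wedge a \leq b$.
\end{proof}

A \emph{Kripke frame} $(W,\leq,R)$ is a poset with a relation such that $x' \leq x \mathrel{R} y \leq y'$ implies $x' R y'$. It is \emph{right} if $R$ is reflexive and \emph{left} if $R \subseteq {\leq}$. It is \emph{normal} if there is an order-preserving $\pi: W \to W$ such that $xRy$ iff $x \leq \pi(y)$. A normal frame is right iff $x \leq \pi(x)$ for all $x$, left iff $\pi(x) \leq x$ for all $x$, \emph{faithful} iff $\pi$ is an order embedding, and \emph{full} iff $\pi$ is surjective \cite[Lemma 6.2]{OGHI}. We need the last two notions only for normal frames. A \emph{Kripke morphism} is an order-preserving map $f$ such that:
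\begin{description}
\item[$(K1)$] $xRy$ implies $f(x)Rf(y)$;
\item[$(K2)$] if $f(x)Ry'$, there is $y$ with $xRy$ and $f(y)=y'$;
\item[$(K3)$] if $y'Rf(x)$, there is $y$ with $yRx$ and $f(y) \geq y'$.
\end{description}
It is \emph{Heyting} if it also satisfies:
\begin{description}
\item[$(K4)$] if $f(x) \leq y'$, there is $y \geq x$ with $f(y)=y'$.
\end{description}
The upsets of a frame $\mathcal{K}$ form a Heyting $\nabla$-algebra $\mathfrak{U}(\mathcal{K})$, where $\nabla U=R[U]$ and $U \to V=\{x \mid R[x] \cap U \subseteq V\}$. For a normal frame, $\nabla U=\pi^{-1}(U)$. The prime filters of a distributive $\nabla$-algebra $\A$ form a frame $\mathfrak{P}(\A)$, ordered by inclusion, where $xRy$ iff $\nabla[x] \subseteq y$. For a normal algebra, $\pi(y)=\nabla^{-1}(y)$.

\begin{theorem}\label{Rep}\cite[Theorems 6.4 and 6.6, Lemma 6.8]{OGHI}
Both $\mathfrak{U}$ and $\mathfrak{P}$ preserve each of $(N)$, $(R)$, $(L)$, $(Fa)$ and $(Fu)$. Inverse images turn surjective Kripke morphisms into embeddings, and embeddings of distributive $\nabla$-algebras into surjective Kripke morphisms. The map $a \mapsto \{x \mid a \in x\}$ embeds $\A$ into $\mathfrak{U}\mathfrak{P}(\A)$. The same holds with $\supset$ in the signature and Heyting Kripke morphisms.
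\end{theorem}

Let $\VV$ be a basic variety. A \emph{span} in $\VV$ is a triple $(\A_0,\A_1,\A_2)$ of its members, together with embeddings of $\A_0$ into $\A_1$ and $\A_2$, which we treat as inclusions. An \emph{amalgam} is an algebra $\B \in \VV$ with embeddings $g_k: \A_k \to \B$, for $k=1,2$, that agree on $A_0$. It is \emph{strong} if $g_1[A_1] \cap g_2[A_2]=g_1[A_0]$. It is a \emph{superamalgam} if, whenever $\{k,l\}=\{1,2\}$ and $g_k(b) \leq g_l(c)$, there is $a \in A_0$ with $b \leq a$ in $\A_k$ and $a \leq c$ in $\A_l$. Every superamalgam is strong. The variety has the \emph{amalgamation}, \emph{strong amalgamation} or \emph{superamalgamation property} if every span has an amalgam of the corresponding kind.

Let $\models$ be the equational consequence relation of $\VV$, where inequalities count as equations. The variety has \emph{deductive interpolation} if, whenever $\Sigma \models \varepsilon$, there is a set $\Delta$ of equations in the variables common to $\Sigma$ and $\varepsilon$ such that $\Sigma \models \Delta$ and $\Delta \models \varepsilon$. It has \emph{Craig interpolation} if, whenever $\models s \leq t$, there is a term $r$ in the variables common to $s$ and $t$ such that $\models s \leq r$ and $\models r \leq t$. The next lemma is standard, see e.g.\ \cite{Met,ABL}. We write $\mathcal{F}(\bar{y})$ for the free algebra of $\VV$ on $\bar{y}$.

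\begin{lemma}\label{Bridge}
\begin{description}
\item[$(i)$] Amalgamation implies deductive interpolation.
\item[$(ii)$] If all spans $(\mathcal{F}(\bar y),\mathcal{F}(\bar x,\bar y),\mathcal{F}(\bar y,\bar z))$ have superamalgams, then $\VV$ has Craig interpolation.
\end{description}
\end{lemma}
\begin{proof}
For $(i)$, assume $\Sigma(\bar x,\bar y) \models \varepsilon(\bar y,\bar z)$ and let $\Delta$ be the set of consequences of $\Sigma$ in $\bar y$. Then, $\mathcal{F}(\bar y)/\Delta$ embeds into $\mathcal{F}(\bar x,\bar y)/\Sigma$ and is a retract of $\mathcal{F}(\bar y,\bar z)/\Delta$. In an amalgam, the generators satisfy $\Sigma$ and hence $\varepsilon$. Thus, they satisfy $\varepsilon$ in $\mathcal{F}(\bar y,\bar z)/\Delta$, i.e., $\Delta \models \varepsilon$. For $(ii)$, evaluate a valid inequality $s(\bar x,\bar y) \leq t(\bar y,\bar z)$ at the generators in the superamalgam. This gives an element of $\mathcal{F}(\bar y)$ between $s$ and $t$.
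\end{proof}

\section{Superamalgamation for Normal Heyting $\nabla$-algebras}\label{Super}

In this section, we extend the amalgamation theorem of \cite{OGHI} to full algebras and strengthen it to superamalgamation.

Consider a span of distributive $\nabla$-algebras. Let $W_k$ be the set of prime filters of $\A_k$ and define $f_k: W_k \to W_0$ by $f_k(x)=x \cap A_0$. The \emph{pullback} is the frame on $\{(x,y) \in W_1 \times W_2 \mid f_1(x)=f_2(y)\}$ with the componentwise order and relation. Let $\mathcal{K}$ be its restriction to a subset $W$ and put
\[
\widehat{b}=\{(x_1,x_2) \in W \mid b \in x_k\} \qquad \text{for } b \in A_k.
\]
By Theorem \ref{Rep}, if both projections of $\mathcal{K}$ are surjective Kripke morphisms, then the maps $b \mapsto \widehat{b}$ are embeddings into $\mathfrak{U}(\mathcal{K})$ that agree on $A_0$. They preserve $\supset$ if the algebras and the projections are Heyting.

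The proof in \cite{OGHI} takes the whole pullback, which inherits the universal conditions on $\pi$. Surjectivity is not a universal condition, and to retain it we choose a smaller $W$.

\begin{theorem}\label{SuperThm}(Superamalgamation)
For any $C \subseteq \{R,L,Fa,Fu\}$, the variety $\V_H(C,N)$ has the superamalgamation property.
\end{theorem}
\begin{proof}
Fix a span. The maps $f_1$ and $f_2$ are surjective Heyting Kripke morphisms and they commute with $\pi=\nabla^{-1}$. Call $x \in W_k$ \emph{saturated} if it is maximal in $f_k^{-1}(f_k(x))$. The union of a nonempty chain in a fibre of $f_k$ is a prime filter in the same fibre. Hence, by Zorn's lemma, every point lies below a saturated point of its own fibre.

Let $M$ be the set of pairs in the pullback with at least one saturated component. Put $\pi(x,y)=(\pi(x),\pi(y))$ and
\[
W=\bigcup_{n \geq 0} \pi^n[M].
\]
This is a subset of the pullback closed under $\pi$. Therefore, the frame $\mathcal{K}$ on $W$ is normal, and it inherits $(R)$, $(L)$ and $(Fa)$ from the factors.

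We show that the first projection is a surjective Heyting Kripke morphism. The second is symmetric. For $x \in W_1$, there is a saturated $y$ with $f_2(y)=f_1(x)$, so the projection is surjective. It clearly preserves $\leq$ and $R$. For $(K2)$, let $(x,y) \in W$ and $xRx'$. Then, $f_2(y)Rf_1(x')$, so there is $y'$ with $yRy'$ and $f_2(y')=f_1(x')$. Enlarging $y'$ inside its fibre preserves $yRy'$. Thus, we can take $y'$ saturated, which gives $(x',y') \in M$. The same argument with $\leq$ in place of $R$ proves $(K4)$. For $(K3)$, if $(x,y) \in W$ and $x'Rx$, then $x' \subseteq \pi(x)$, so $\pi(x,y)$ is the required point.

Now, assume $Fu \in C$. To see that $\pi$ is surjective on $W$, it is enough to prove $M \subseteq \pi[M]$. Let $(x,y) \in M$ where, by symmetry, $y$ is saturated. Choose $x' \in W_1$ with $\pi(x')=x$. As $xRx'$, the previous paragraph gives $(x',y') \in M$ with $y \subseteq \pi(y')$. Moreover,
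\[
f_2(\pi(y'))=\pi(f_2(y'))=\pi(f_1(x'))=f_1(x)=f_2(y).
\]
Since $y$ is saturated, $\pi(y')=y$. Hence, $(x,y)=\pi(x',y')$. We have shown that $\mathfrak{U}(\mathcal{K})$ is an amalgam in $\V_H(C,N)$.

Finally, let $b \in A_1$ and $c \in A_2$, and assume that no $a \in A_0$ satisfies $b \leq a \leq c$. The set $J=\{a \in A_0 \mid a \leq c\}$ is closed under finite joins, so $b$ is not in the ideal of $\A_1$ generated by $J$. Take $x \in W_1$ containing $b$ and disjoint from $J$. Then, $c$ is not in the filter of $\A_2$ generated by $f_1(x)$. Take $y \in W_2$ with $f_1(x) \subseteq y$ and $c \notin y$. By $(K4)$, there is $x' \supseteq x$ with $f_1(x')=f_2(y)$, and we can take $x'$ saturated. Thus, $(x',y) \in \widehat{b} \setminus \widehat{c}$. The other direction is symmetric.
\end{proof}

\section{Towers of Lattices}\label{Towers}

A counterexample for a variety such as $\V(L,Fu)$ has to meet several conditions at once. In this section, we reduce the task to finding a suitable map between two lattices. The conditions $(R)$ and $(L)$ will then come for free.

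\subsection{Links and Towers}

\begin{definition}
A map $j: \mathsf{K} \to \mathsf{M}$ between bounded lattices is a \emph{link} if for all $a,b \in M$ there is an element $a \Rightarrow b$ of $K$ such that
\[
j(c) \wedge a \leq b \quad \text{iff} \quad c \leq a \Rightarrow b,
\]
for all $c \in K$. A \emph{tower} $\mathbf{T}$ is a sequence of links $j_n: \mathsf{T}_n \to \mathsf{T}_{n+1}$, for $n \in \mathbb{Z}$. We call the lattices $\mathsf{T}_n$ its \emph{blocks}, regard them as disjoint, and denote their bounds by $0_n$ and $1_n$. An \emph{embedding} of links, or of towers, is a family of bounded lattice embeddings, one for each lattice, that commutes with the links and with $\Rightarrow$. It is \emph{Heyting} if it consists of Heyting algebra embeddings.
\end{definition}

Setting $a=1$ shows that a link is a left adjoint, so it is order-preserving. Given a tower, let $\mathbf{T}^R$ be the ordinal sum of its blocks, with $\mathsf{T}_n$ below $\mathsf{T}_{n+1}$ and with new bounds $0$ and $1$. Let $\mathbf{T}^L$ be defined in the same way, with $\mathsf{T}_n$ above $\mathsf{T}_{n+1}$. The order inside each block is unchanged. In both lattices, let $\nabla$ fix $0$ and $1$ and act as $j_n$ on $T_n$, and put
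\[
a \to b=
\begin{cases}
1 & \text{if } a \leq b,\\
0 & \text{if } a \nleq b \text{ and } b=0,\\
(a \wedge 1_n) \Rightarrow b & \text{if } a \nleq b \text{ and } b \in T_n.
\end{cases}
\]
In the last case, $a$ lies in or above $\mathsf{T}_n$. Hence, $a \wedge 1_n \in T_n$ and $a \to b \in T_{n-1}$.

\begin{theorem}\label{TowerThm}
Let $\mathbf{T}$ be a tower and $X \in \{R,L\}$. Then, $\mathbf{T}^X \in \V(X)$ and:
\begin{description}
\item[$(i)$] If all blocks are distributive (resp.\ Heyting), so is $\mathbf{T}^X$.
\item[$(ii)$] If all links preserve binary meets (resp.\ are surjective, are injective), then $\mathbf{T}^X$ is normal (resp.\ faithful, full).
\item[$(iii)$] An embedding of towers induces an embedding of $\nabla$-algebras. If the former is Heyting, the latter preserves $\supset$.
\end{description}
\end{theorem}
\begin{proof}
We check that $\nabla c \wedge a \leq b$ iff $c \leq a \to b$. If $a \leq b$, both sides hold. If $a \nleq b=0$, both sides say $c=0$, because the nonzero elements are closed under $\wedge$ and $\nabla$. Let $a \nleq b \in T_n$. If $c$ lies below the block $\mathsf{T}_{n-1}$, then $\nabla c$ lies below $\mathsf{T}_n$ and both sides hold. If $c$ lies above $\mathsf{T}_{n-1}$, then $\nabla c$ lies above $\mathsf{T}_n$. Hence, $\nabla c \wedge a$ either equals $a$ or lies above $\mathsf{T}_n$, and both sides fail. If $c \in T_{n-1}$, then $\nabla c \wedge a=j_{n-1}(c) \wedge (a \wedge 1_n)$ and we use the definition of a link. The condition $(X)$ holds because $\nabla$ maps $T_n$ into $T_{n+1}$.

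For $(i)$, an ordinal sum of distributive lattices is distributive. If the blocks are Heyting, then $\supset$ is given by the same three cases as $\to$, with the implication of $\mathsf{T}_n$ in place of $\Rightarrow$. Part $(ii)$ is immediate, as elements of different blocks are comparable. Part $(iii)$ follows from the formulas for the operations.
\end{proof}

The identity of a Heyting algebra is a link, whose $\Rightarrow$ is $\supset$. Thus, a link $\mathsf{T}_0 \to \mathsf{T}_1$ between Heyting algebras can be \emph{padded with identities} to a tower, and Heyting embeddings of links extend to the padded towers. Next, let $\mathbf{1}$ be the one-element lattice. For any $\mathsf{M}$, the map $\mathsf{M} \to \mathbf{1}$ and the map $\mathbf{1} \to \mathsf{M}$ with value $0$ are links. Both preserve binary meets and the second is injective. Thus, any link can be \emph{padded with $\mathbf{1}$} on either side, and all embeddings extend. We will use three more sources of links.

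\begin{example}\label{Relational}\emph{(Relations)}
Let $P$ be a poset, $Q$ a set and $S \subseteq P \times Q$ a relation such that each $S^{-1}[q]$ is a downset. Then, $j_S(U)=S[U]$ is a link $U(P) \to \wp(Q)$, where $a \Rightarrow b=\{p \in P \mid S[p] \cap a \subseteq b\}$. Its \emph{graph} $j_S^+(U)=(S[U],U)$ is an injective link $U(P) \to \wp(Q) \times U(P)$, where
\[
(a,U) \Rightarrow (b,V)=(a \Rightarrow b) \cap (U \supset V).
\]
By this formula, a Heyting embedding between two links of the form $j_S$ induces one between their graphs.
\end{example}

\begin{example}\label{Inclusion}\emph{(Inclusions)}
Let $\mathsf{E}$ be a finite lattice and let $O \subseteq E$ contain $0$ and $1$ and be closed under joins. Assume that $x \wedge (o \vee o')=(x \wedge o) \vee (x \wedge o')$, for all $x \in E$ and $o,o' \in O$. Then, $O$ is a lattice in the induced order and the inclusion $\mathsf{O} \to \mathsf{E}$ is a link. Here, $a \Rightarrow b$ is the greatest $o \in O$ with $o \wedge a \leq b$.
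\end{example}

\begin{lemma}\label{Envelope}
Any bounded lattice $\mathsf{M}$ has an injective link into a Boolean algebra $B(\mathsf{M})$. Any embedding of finite bounded lattices extends to an embedding of these links.
\end{lemma}
\begin{proof}
Let $B(\mathsf{M})$ be the Boolean subalgebra of $\wp(M)$ generated by the principal filters, and put $j(c)=M \setminus [c)$. This map is injective. Each member of $B(\mathsf{M})$ is a finite union of sets $[x) \setminus \bigcup_{i<m}[y_i)$, and such a set is empty or has the least element $x$. Hence, each member of $B(\mathsf{M})$ has a meet in $\mathsf{M}$. Now, $j(c) \cap U \subseteq V$ iff $U \setminus V \subseteq [c)$ iff $c \leq \bigwedge(U \setminus V)$, so $j$ is a link.

Let $\mathsf{M}$ be a bounded sublattice of a finite lattice $\mathsf{M}'$. Both Boolean algebras are then full powersets. For $y \in M'$, let $\rho(y)$ be the greatest element of $M$ below $y$. As $\rho$ is surjective, $\rho^{-1}: \wp(M) \to \wp(M')$ is a Boolean embedding. It commutes with the links because $c \leq \rho(y)$ iff $c \leq y$, for $c \in M$. Finally, for $Z \subseteq M$, the set $\rho^{-1}(Z)$ contains $Z$ and each of its elements is above an element of $Z$. Hence, $\bigwedge \rho^{-1}(Z)=\bigwedge Z$ and $\Rightarrow$ is preserved.
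\end{proof}

\begin{corollary}\label{AnyBlock}
Let $C \subseteq \{D,X,N\}$ or $C \subseteq \{D,X,Fu\}$, and let $\mathsf{M}$ be a bounded lattice, distributive if $D \in C$. Then, there is a tower with $\mathsf{T}_0=\mathsf{M}$ and $\mathbf{T}^X \in \V(C)$.
\end{corollary}
\begin{proof}
In the first case, let all other blocks be $\mathbf{1}$. In the second, pad the link $\mathsf{M} \to B(\mathsf{M})$ with $\mathbf{1}$ on the left and with identities on the right.
\end{proof}

We can now read the properties of a basic variety off its defining set.

\begin{lemma}\label{Decode}
Let $\VV$ be a basic variety defined by $C$.
\begin{description}
\item[$(i)$] $\VV$ is normal iff $C$ includes $\{N\}$, $\{R,L\}$ or $\{Fa,Fu\}$. Otherwise, $C \subseteq \{D,X,Y\}$ for some $X$ and $Y$.
\item[$(ii)$] $\VV$ is Heyting iff $\VV=\V_H(C)$ or $C$ includes $\{Fa\}$, $\{R,L\}$ or $\{N,Fu\}$. In this case, $\supset$ is given by a term. Otherwise, $C \subseteq \{D,X,N\}$ or $C \subseteq \{D,X,Fu\}$ for some $X$.
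\item[$(iii)$] $\VV$ is distributive iff it is Heyting or $D \in C$.
\end{description}
\end{lemma}
\begin{proof}
The listed conditions are sufficient by Lemma \ref{Collapse}, which also provides the terms for $\supset$. When they fail, $C$ clearly has the stated form. For the necessity in $(i)$, let $S$ be the total relation from a two-element antichain to a singleton. Then, $j_S$ is surjective, $j_S^+$ is injective, and neither preserves meets. Padding with identities gives non-normal members of $\V_H(X,Fa)$ and $\V_H(X,Fu)$. For the necessity in $(ii)$ and $(iii)$, use Corollary \ref{AnyBlock} and the fact that an interval in a Heyting (resp.\ distributive) lattice is Heyting (resp.\ distributive).
\end{proof}

\subsection{Dedekind-MacNeille Completion}

By \cite[Theorem 5.3]{OGHI}, the Dedekind-MacNeille completion of a $\nabla$-algebra is a $\nabla$-algebra extending it. The completion preserves $(N)$, $(R)$, $(L)$, $(Fa)$, $(Fu)$ and the Heyting structure. Towers show that no other basic variety is closed under this completion.

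\begin{theorem}\label{DM}
A basic variety is closed under the Dedekind-MacNeille completion iff it is Heyting or it is not distributive.
\end{theorem}
\begin{proof}
One direction is the result just quoted. For the other, let $\VV$ be distributive and not Heyting. By \cite{Fun}, there is a bounded distributive lattice $\mathsf{M}$ whose completion is not distributive. Lemma \ref{Decode} and Corollary \ref{AnyBlock} give $\mathbf{T}^X \in \VV$ with $\mathsf{T}_0=\mathsf{M}$. The completion of $\mathbf{T}^X$ consists of the intersections of principal ideals. Those between $(0_0]$ and $(1_0]$ are exactly the intersections of nonempty families of ideals $(x]$ with $x \in M$. Hence, $I \mapsto I \cap M$ is an isomorphism from this interval onto the completion of $\mathsf{M}$, and the completion of $\mathbf{T}^X$ is not distributive.
\end{proof}

\section{Amalgamation and Deductive Interpolation}\label{Amalg}

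In this section, we show that both normality and distributivity are necessary for amalgamation, and even for deductive interpolation. From now on, we use the same letter for a variable and for its intended value.

\begin{lemma}\label{Obstruction}
Let $(\A_0,\A_1,\A_2)$ be a span in $\VV$ and let $\bar a$, $\bar p$ and $\bar z$ be tuples in $A_0$, $A_1$ and $A_2$, respectively. Assume that $\Sigma(\bar p,\bar a) \models \varepsilon(\bar a,\bar z)$, that $\Sigma$ holds at these values in $\A_1$, and that $\varepsilon$ fails at these values in $\A_2$. Then, the span has no amalgam and $\VV$ does not have deductive interpolation.
\end{lemma}
\begin{proof}
In an amalgam, the values would satisfy $\Sigma$ and not $\varepsilon$. An interpolant $\Delta(\bar a)$ would hold in $\A_1$, hence in $\A_0$ and hence in $\A_2$, so $\varepsilon$ would hold in $\A_2$.
\end{proof}

\begin{theorem}\label{NonNormal}
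A basic variety that is not normal has neither the amalgamation property nor deductive interpolation.
\end{theorem}
\begin{proof}
Write $h$ for $a_1 \vee a_2$. Let $\Sigma$ consist of
\[
\nabla p_1 \leq a_1, \quad \nabla p_2 \leq a_2, \quad h \leq \nabla p_1 \vee \nabla p_2, \quad \nabla\nabla p_1 \wedge \nabla\nabla p_2 \leq e,
\]
and let $\varepsilon$ be
\[
\nabla(z_1 \wedge h) \wedge \nabla(z_2 \wedge h) \leq \nabla(z_1 \wedge a_1) \vee \nabla(z_2 \wedge a_2) \vee e.
\]
We claim that $\Sigma$ implies $\varepsilon$ in every $\nabla$-algebra. Let $w$ be the left side of $\varepsilon$ and $w_i=w \wedge \nabla\nabla p_i$. As $w \leq \nabla h \leq \nabla\nabla p_1 \vee \nabla\nabla p_2$, the law \eqref{S} gives $w=w_1 \vee w_2$. It also gives $z_1 \wedge h \leq (z_1 \wedge a_1) \vee \nabla p_2$, whence $w_1 \leq \nabla(z_1 \wedge a_1) \vee \nabla\nabla p_2$. Since $w_1 \wedge \nabla\nabla p_2 \leq e$, a third use of \eqref{S} gives $w_1 \leq \nabla(z_1 \wedge a_1) \vee e$. The bound for $w_2$ is symmetric, and the claim follows.

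Now, consider the following relations $S_k \subseteq P_k \times Q_k$, where the third column lists all the strict inequalities of $P_k$:
\[
\begin{array}{c|l|l|l|l}
k & P_k & \text{order} & Q_k & S_k\\ \hline
0 & u_1,u_2,v & u_1<v,\ u_2<v & t & S_0^{-1}[t]=P_0\\
1 & u_1,u_2,v_1,v_2 & u_1<v_1,\ u_2<v_2 & t_1,t_2 & S_1^{-1}[t_i]=\{u_i,v_i\}\\
2 & u_1,u_2,v_1,v_2 & u_1<v_1,\ u_2<v_1 & t_1,t_2 & S_2^{-1}[t_i]=\{u_1,u_2,v_i\}
\end{array}
\]
For $k=1,2$, map $P_k$ onto $P_0$ and $Q_k$ onto $Q_0$ by $u_i \mapsto u_i$, $v_i \mapsto v$ and $t_i \mapsto t$. These maps preserve the order and satisfy $(K4)$, so their inverse images are Heyting algebra embeddings. They commute with the links of Example \ref{Relational}, because every nonempty upset of $P_0$ contains $v$ and $S_k[v_i]=\{t_i\}$. They commute with $\Rightarrow$, because the only nontrivial case is $Q_k \Rightarrow \varnothing$, which is empty for all three relations.

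The links $j_{S_k}$ are surjective and their graphs are injective. By Lemma \ref{Decode}, the variety is defined by some $C \subseteq \{D,X,Y\}$. Take the links $j_{S_k}$ if $Y=Fa$ and their graphs if $Y=Fu$, and pad them with identities. By Theorem \ref{TowerThm}, we get a span $(\A_0,\A_1,\A_2)$ in $\V_H(X,Y)$. Forgetting $\supset$ if necessary, it is a span in our variety.

In $\A_0$, put $a_i=\{u_i,v\} \in T_0$ and $e=0_1$, so that $h=1_0$. In $\A_1$, the elements $p_i=\{u_i,v_i\} \in T_{-1}$ satisfy $\Sigma$. In $\A_2$, take $z_1=\{u_2,v_1\}$ and $z_2=\{u_1,v_1\}$ in $T_0$. Then, $z_1 \wedge a_1=z_2 \wedge a_2=\{v_1\}$. The two sides of $\varepsilon$, or their first coordinates if $Y=Fu$, are therefore $\{t_1,t_2\}$ and $\{t_1\}$. Thus, $\varepsilon$ fails and Lemma \ref{Obstruction} applies.
\end{proof}

\begin{theorem}\label{NonDist}
A normal basic variety that is not distributive has neither the amalgamation property nor deductive interpolation.
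\end{theorem}
\begin{proof}
By Lemma \ref{Decode}, the variety is $\V(C)$ for some $C \subseteq \{N,X\}$. Let $\Sigma$ consist of $a_1 \leq \nabla p_1$, $a_2 \leq \nabla p_2$ and $\nabla p_1 \wedge \nabla p_2 \leq e$, and let $\varepsilon$ be
\[
(\nabla z \vee a_1) \wedge (\nabla z \vee a_2) \leq \nabla z \vee e.
\]
Assume $\Sigma$ and let $w$ be the left side of $\varepsilon$. Then, $w \leq \nabla z \vee \nabla p_i$ for both $i$. Applying \eqref{S} to $w$ and then to $w \wedge \nabla p_1$, we get
\[
w \leq \nabla z \vee (w \wedge \nabla p_1) \leq \nabla z \vee (\nabla p_1 \wedge \nabla p_2) \leq \nabla z \vee e.
\]
Hence, $\Sigma \models \varepsilon$. We now define three links $\mathsf{O}_k \to \mathsf{E}_k$ as in Example \ref{Inclusion}. Let $\mathsf{E}_0=\wp(\{u_1,u_2,v\})$ and let $O_0$ consist of $\varnothing$ and the sets containing $v$.

Let $\mathsf{E}_1=\wp(\{u_1,u_2,v_1,v_2\})$ and let $O_1$ consist of the sets $o$ such that $u_i \in o$ implies $v_i \in o$, for both $i$. Let $f$ fix $u_i$ and send $v_i$ to $v$. Inverse images under $f$ map $O_0$ into $O_1$ and direct images map $O_1$ into $O_0$. For $a,b \in E_0$ and $o \in O_1$, we have
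\[
o \cap f^{-1}(a) \subseteq f^{-1}(b) \quad \text{iff} \quad f[o] \cap a \subseteq b \quad \text{iff} \quad o \subseteq f^{-1}(a \Rightarrow b).
\]
Thus, $f^{-1}$ is an embedding of links.

Let $\mathsf{E}_2$ be obtained from $\mathsf{E}_0$ by inserting two incomparable elements $m$ and $m'$ strictly between $\varnothing$ and $\{v\}$. This is a lattice with $\mathsf{E}_0$ as a sublattice. For a nonempty $a \in E_0$, we have $m \vee a=a \cup \{v\}$, while $m \wedge a$ is $m$ if $v \in a$ and $\varnothing$ otherwise. The same holds for $m'$. Put $O_2=O_0 \cup \{m,m'\}$. The only incomparable pairs in $O_2$ are $m,m'$ and $\{u_1,v\},\{u_2,v\}$. The condition of Example \ref{Inclusion} holds for the first pair, since $x \wedge \{v\}$ is one of $\varnothing,m,m',\{v\}$. It holds for the second, since $x$ either lies in $E_0$ or is below both elements. Moreover, for $a,b \in E_0$, each of $m \wedge a \leq b$ and $m' \wedge a \leq b$ implies $\{v\} \wedge a \leq b$. Hence, $a \Rightarrow b$ is unchanged and the inclusion is an embedding of links.

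Each $O_k$ is closed under the meets of $\mathsf{E}_k$. Padding with $\mathbf{1}$, we therefore get a span in $\V(N,X)$. In $\A_0$, put $a_i=\{u_i\} \in T_1$ and $e=0_1$. In $\A_1$, the elements $p_i=\{u_i,v_i\} \in T_0$ satisfy $\Sigma$. In $\A_2$, for $z=m \in T_0$, the two sides of $\varepsilon$ are $\{v\}$ and $m$. Thus, $\varepsilon$ fails and Lemma \ref{Obstruction} applies.
\end{proof}

\begin{theorem}\label{MainAP}(Amalgamation)
Let $\VV$ be a basic variety.
\begin{description}
\item[$(i)$] $\VV$ has the amalgamation property iff it has deductive interpolation iff it is normal and distributive.
\item[$(ii)$] $\VV$ has the superamalgamation property iff it has the strong amalgamation property iff it is normal and Heyting.
\end{description}
\end{theorem}
\begin{proof}
If $\VV$ is not normal or not distributive, all the properties fail by Theorems \ref{NonNormal} and \ref{NonDist}. If $\VV$ is normal and Heyting, then by Lemma \ref{Decode} it is term equivalent to some $\V_H(C,N)$. All the properties then hold by Theorem \ref{SuperThm} and Lemma \ref{Bridge}.

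By Lemma \ref{Decode}, the remaining varieties are $\V(D,N)$ and $\V(D,N,X)$. They have the amalgamation property by \cite[Theorem 6.10]{OGHI}, and hence deductive interpolation. To refute strong amalgamation, we place the usual example for distributive lattices in a tower. Let $\A_0$ come from the tower whose block $\mathsf{T}_0$ is the chain $0_0<m<1_0$ and whose other blocks are $\mathbf{1}$. Let $\A_1=\A_2$ be obtained by adding a complement $m'$ of $m$ to $\mathsf{T}_0$. This is a span in $\V(D,N,X)$. In a distributive amalgam, $m$ has at most one complement in the interval $[0_0,1_0]$. Hence, $g_1(m')=g_2(m')$, although $m' \notin A_0$.
\end{proof}

\begin{remark}
The classes $\V(C,H)$ of the Heyting members of $\V(C)$, without $\supset$ in the signature, are also considered in \cite{OGHI}. They need not be varieties. Such a class has the amalgamation property iff $\V(C)$ is normal. Indeed, the span of Theorem \ref{NonNormal} consists of Heyting algebras, and any distributive amalgam $\B$ embeds into the Heyting amalgam $\mathfrak{U}\mathfrak{P}(\B)$.
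\end{remark}

\section{Craig Interpolation}\label{Craig}

By Lemma \ref{Bridge}, Craig interpolation needs superamalgams only for spans of free algebras, so it may survive the failure of amalgamation. In this section, we determine when it does.

\subsection{Tight Subalgebras}

\begin{definition}
A subalgebra $\A$ of $\B$ is \emph{tight} if for all $a \in A$ and $b,b' \in B$:
\begin{description}
\item[$(T1)$] if $a \leq b \vee b'$, there are $c,c' \in A$ with $c \leq b$, $c' \leq b'$ and $a \leq c \vee c'$;
\item[$(T2)$] if $a \leq \nabla b$, there is $c \in A$ with $c \leq b$ and $a \leq \nabla c$.
\end{description}
A span is \emph{tight} if $\A_0$ is tight in both $\A_1$ and $\A_2$.
\end{definition}

\begin{lemma}\label{Glue}
In a basic variety defined by $C \subseteq \{D,N,R,L\}$, the algebra $\A=\mathcal{F}(\bar y)$ is tight in $\B=\mathcal{F}(\bar y,\bar z)$.
\end{lemma}
\begin{proof}
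Let $G$ be the set of pairs $(I,b)$, where $I$ is an ideal of $\A$ and $b \in B$ is an upper bound of $I$. It is a bounded sublattice of the product of the ideal lattice of $\A$ with $\B$. Let $\nabla I$ be the downset of $\nabla[I]$ in $\A$, which is an ideal. Define $\nabla(I,b)=(\nabla I,\nabla b)$ and
\[
(I,b) \to (J,c)=\big(\{a \in A \mid a \leq b \to c \text{ and } \forall i \in I \; \nabla a \wedge i \in J\},\; b \to c\big).
\]
The first component is an ideal by \eqref{S}. For $(K,d) \in G$, each of the inequalities $\nabla(K,d) \wedge (I,b) \leq (J,c)$ and $(K,d) \leq (I,b) \to (J,c)$ says that $d \leq b \to c$ and that $\nabla a \wedge i \in J$ for all $a \in K$ and $i \in I$. Hence, we have a $\nabla$-algebra $\mathcal{G}$.

The conditions $(R)$ and $(L)$ clearly pass to $\mathcal{G}$. So does $(D)$, as the ideal lattice of a distributive lattice is distributive. So does $(N)$, as it gives $\nabla A=A$ and $\nabla I \cap \nabla J=\nabla(I \cap J)$. If $\supset$ is in the signature, the displayed formula, with $id$ and $\supset$ in place of $\nabla$ and $\to$, defines the Heyting implication of $\mathcal{G}$. Thus, $\mathcal{G}$ belongs to the variety. By the definitions, the second projection $\mathcal{G} \to \B$ and the map $a \mapsto ((a],a)$ from $\A$ to $\mathcal{G}$ are homomorphisms.

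By freeness, the latter extends to a homomorphism $g: \B \to \mathcal{G}$ with $g(z)=(\{0\},z)$ for each $z$ in $\bar z$. Its composition with the second projection fixes the generators, so $g(b)=(I_b,b)$ for some ideal $I_b$. If $a \in A$ and $a \leq b$, then $a \in I_a \subseteq I_b$. Therefore, $I_b=\{a \in A \mid a \leq b\}$. The equalities $I_{b \vee b'}=I_b \vee I_{b'}$ and $I_{\nabla b}=\nabla I_b$ now give $(T1)$ and $(T2)$.
\end{proof}

Tightness lets us move filters across a span. For a filter $F$ of $\A_1$, let $F^*$ be the upset of $F \cap A_0$ in $\A_2$. It is a filter and $F^* \cap A_0=F \cap A_0$. In a tight span, $(T1)$ shows that $F^*$ is prime whenever $F$ is. The same applies with $\A_1$ and $\A_2$ interchanged, and we use this symmetry without further mention.

\begin{lemma}\label{TightDist}
In a distributive basic variety defined by $C \subseteq \{D,N,R,L\}$, every tight span has a superamalgam.
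\end{lemma}
\begin{proof}
Let $\mathcal{K}$ be the whole pullback of Section \ref{Super}. It inherits $(R)$ and $(L)$, and it inherits $(N)$ with the componentwise $\pi$. The first projection is surjective and preserves $\leq$ and $R$. It satisfies $(K2)$, and $(K4)$ if $\supset$ is in the signature, because $f_2$ does. For $(K3)$, let $(x,y)$ be in the pullback and $x'Rx$. Then, $\nabla[x' \cap A_0] \subseteq x \cap A_0 \subseteq y$, so $x'^* R y$ and $(x',x'^*)$ is the required point. Thus, $\mathfrak{U}(\mathcal{K})$ is an amalgam.

If no element of $A_0$ lies between $b \in A_1$ and $c \in A_2$, take a prime filter $x$ of $\A_1$ that contains $b$ and is disjoint from $\{a \in A_0 \mid a \leq c\}$. Then, $(x,x^*) \in \widehat{b} \setminus \widehat{c}$.
\end{proof}

Without distributivity, there are not enough prime filters. Pullbacks of spaces of arbitrary filters are used for modal lattices in \cite{ABL}. Here, we need filters that are prime on the range of $\nabla$.

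\begin{lemma}\label{TightNormal}
For $C \subseteq \{R,L\}$, every tight span in $\V(C,N)$ has a superamalgam.
\end{lemma}
\begin{proof}
We first build a frame, then map the algebras into its upsets, and finally correct the joins.

I. For a filter $F$, put $\pi(F)=\nabla^{-1}(F)$. By normality, this is a filter. Call $F$ \emph{$\nabla$-prime} if $\pi(F)$ is prime, i.e., if $0 \notin F$ and $\nabla c \vee \nabla d \in F$ implies $\nabla c \in F$ or $\nabla d \in F$. Prime filters are $\nabla$-prime.

Any filter disjoint from an ideal $I$ extends to a $\nabla$-prime filter disjoint from $I$. Indeed, take a maximal extension $F$ disjoint from $I$. If $F$ contains $\nabla c \vee \nabla d$ but neither $\nabla c$ nor $\nabla d$, then there is $x \in F$ with $x \wedge \nabla c \in I$ and $x \wedge \nabla d \in I$. By \eqref{S}, $x \wedge (\nabla c \vee \nabla d) \in F \cap I$, which is impossible.

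Let $W$ be the set of pairs $(F_1,F_2)$ of $\nabla$-prime filters of $\A_1$ and $\A_2$ with $F_1 \cap A_0=F_2 \cap A_0$. With the componentwise order and $\pi$, it is a normal frame $\mathcal{K}$. It satisfies $C$, since $(R)$ gives $F \subseteq \pi(F)$ and $(L)$ gives $\pi(F) \subseteq F$. By $(T2)$, we have $\pi(F^*)=\pi(F)^*$ for any filter $F$ of $\A_1$. Hence, if $F$ is $\nabla$-prime, so is $F^*$, and $(F,F^*) \in W$.

II. For $b \in A_k$, put $\widehat{b}=\{(F_1,F_2) \in W \mid b \in F_k\}$. For $b,b' \in A_1$ and $c \in A_2$, we have
\begin{equation}\label{Order}
\widehat{b} \subseteq \widehat{b'} \;\text{ iff }\; b \leq b', \qquad\quad \widehat{b} \subseteq \widehat{c} \;\text{ iff }\; \exists a \in A_0 \; (b \leq a \leq c).
\end{equation}
For the nontrivial directions, choose a $\nabla$-prime $F$ that contains $b$ and is disjoint from $(b']$, respectively from $\{a \in A_0 \mid a \leq c\}$, and use the point $(F,F^*)$.

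The map $b \mapsto \widehat{b}$ into $\mathfrak{U}(\mathcal{K})$ preserves $0$, $1$, $\wedge$ and $\nabla$. By the adjunction, $\widehat{b \to b'} \subseteq \widehat{b} \to \widehat{b'}$. For the converse, let $b,b' \in A_1$, $(F_1,F_2) \in W$ and $b \to b' \notin F_1$. The filter generated by $\nabla[F_1] \cup \{b\}$ omits $b'$, so it extends to a $\nabla$-prime $G_1$ omitting $b'$. Note that $F_2 \cap A_0 \subseteq \pi(G_1)$. Let $Q \supseteq F_2$ be a filter of $\A_2$ that is maximal subject to $Q \cap A_0 \subseteq \pi(G_1)$, and let $G_2$ be the filter generated by $\nabla[Q] \cup (G_1 \cap A_0)$.

If $a' \in G_2 \cap A_0$, then $\nabla q \wedge a \leq a'$ for some $q \in Q$ and $a \in G_1 \cap A_0$. Hence, $a \to a' \in Q \cap A_0$, so $\nabla(a \to a') \in G_1$ and $a' \in G_1$. Thus, $G_2 \cap A_0=G_1 \cap A_0$, and in particular $0 \notin G_2$. Suppose that $G_2$ contains $\nabla c_1 \vee \nabla c_2$ but neither $\nabla c_i$. Then, $c_1,c_2 \notin Q$. By maximality, there are $q \in Q$ and $a_i \in A_0 \setminus \pi(G_1)$ with $q \wedge c_i \leq a_i$. By \eqref{S} and normality,
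\[
\nabla q \wedge (\nabla c_1 \vee \nabla c_2)=\nabla(q \wedge c_1) \vee \nabla(q \wedge c_2) \leq \nabla a_1 \vee \nabla a_2.
\]
So, $\nabla a_1 \vee \nabla a_2 \in G_2 \cap A_0 \subseteq G_1$, which contradicts the $\nabla$-primeness of $G_1$. Therefore, $(G_1,G_2) \in W$. It is an $R$-successor of $(F_1,F_2)$ in $\widehat{b} \setminus \widehat{b'}$. This proves that $\to$ is preserved.

III. Let $B$ be the set of upsets $U$ of $W$ such that $\{b \in A_k \mid \widehat{b} \subseteq U\}$ is closed under binary joins, for $k=1,2$. It is closed under arbitrary intersections, so it is a complete lattice whose meet is intersection. By \eqref{Order}, it contains every $\widehat{b}$. By its definition, $\widehat{b \vee b'}$ is the join of $\widehat{b}$ and $\widehat{b'}$ in $B$.

We claim that $U \to V \in B$ and $\nabla U \in B$, for all upsets $U$ and $V$. The first holds because $\widehat{b} \subseteq U \to V$ iff $\widehat{\nabla b} \cap U \subseteq V$, while $\nabla$-primeness gives $\widehat{\nabla(b \vee b')}=\widehat{\nabla b} \cup \widehat{\nabla b'}$. For the second, let $b,b' \in A_1$ satisfy $\widehat{b},\widehat{b'} \subseteq \nabla U$, and let $(F_1,F_2) \in \widehat{b \vee b'}$. The downset $I$ of $\{\nabla c \mid c \in A_1 \setminus \pi(F_1)\}$ is an ideal disjoint from $F_1$. Hence, one of $b$ and $b'$, say $b$, is not in $I$. Take a $\nabla$-prime $G$ containing $b$ and disjoint from $I$. Then, $\pi(G) \subseteq \pi(F_1)$ and consequently $\pi(G^*)=\pi(G)^* \subseteq \pi(F_2)$. Since $(G,G^*) \in \widehat{b} \subseteq \pi^{-1}(U)$ and $U$ is an upset, we get $\pi(F_1,F_2) \in U$, i.e., $(F_1,F_2) \in \nabla U$.

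Thus, $B$ is closed under the operations $\nabla$ and $\to$ of $\mathfrak{U}(\mathcal{K})$. The adjunction and the conditions $(N)$, $(R)$ and $(L)$ do not involve joins, so we obtain an algebra $\B \in \V(C,N)$. By \eqref{Order}, it is a superamalgam.
\end{proof}

\subsection{The Classification}

To refute Craig interpolation, we exhibit a valid inequality $s(\bar p,\bar a) \leq t(\bar a,\bar z)$, a span, and values $\bar a$, $\bar p$ and $\bar z$ in $A_0$, $A_1$ and $A_2$, such that no $d \in A_0$ satisfies both $s \leq d$ in $\A_1$ and $d \leq t$ in $\A_2$. This suffices, as the value of an interpolant would be such a $d$.

\begin{lemma}\label{CraigFaFu}
Let $\VV$ be a distributive basic variety defined by $C$, where $Y \in C \subseteq \{D,X,Y\}$. Then, $\VV$ does not have Craig interpolation.
\end{lemma}
\begin{proof}
Consider the following relations between discretely ordered sets:
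\[
\begin{array}{c|l|l|l}
k & P_k & Q_k & S_k\\ \hline
0 & u,v & t & S_0^{-1}[t]=\{u,v\}\\
1 & u,v_1,v_2 & t_1,t_2 & S_1^{-1}[t_i]=\{u,v_i\}\\
2 & u_1,u_2,v & t_1,t_2 & S_2^{-1}[t_i]=\{u_i,v\}
\end{array}
\]
Erasing subscripts maps the successors of each point onto the successors of its image, and likewise for predecessors. Hence, inverse images give Heyting embeddings both for the links $j_{S_k}: \wp(P_k) \to \wp(Q_k)$ and for the links $j_{S_k^{-1}}: \wp(Q_k) \to \wp(P_k)$. The former links are surjective and the latter are injective. Padding with identities, we get a span in $\V_H(X,Fa)$ and a span in $\V_H(X,Fu)$.

First, let $Y=Fa$, so that $\supset$ is available as a term. Put
\[
\varphi(a,p)=p \wedge (\nabla(a \wedge \Box p) \supset e), \qquad a'=a \supset \Box e.
\]
We have $\nabla(a \wedge \Box\varphi(a,p)) \leq \nabla(a \wedge \Box p) \wedge \varphi(a,p) \leq e$, i.e., $a \wedge \Box\varphi(a,p) \leq \Box e$. Using this for $(a,p)$ and then for $(a',z)$, we get
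\[
\Box(\varphi(a,p) \wedge \varphi(a',z)) \leq a' \wedge \Box\varphi(a',z) \leq \Box e.
\]
Applying $\nabla$, we see that every faithful algebra satisfies
\[
\varphi(a,p) \leq \varphi(a',z) \supset e.
\]
In the first span, put $a=\{u\} \in T_0$ and $e=0_1$. Then, $\Box e=0_0$ and $a'=\{v\}$. In $\A_1$, take $p=\{t_1\} \in T_1$. As $\Box p=\{v_1\}$ is disjoint from $a$, the left side is $\{t_1\} \in T_1$. In $\A_2$, take $z=\{t_2\} \in T_1$. As $\Box z=\{u_2\}$ is disjoint from $a'$, we have $\varphi(a',z)=z$ and the right side is $\{t_1\} \in T_1$. Any $d \in A_0$ above the left side satisfies $d \geq 1_1$, so it is not below the right side.

Next, let $Y=Fu$. Put $\psi(a,p)=(a \to \nabla p) \wedge \nabla(p \to e)$ and
\[
w=\psi(a_1,p) \wedge \psi(a_2,z) \wedge \Box(a_1 \vee a_2).
\]
We have $\nabla w \leq a_1 \vee a_2$, $\nabla w \wedge a_1 \leq \nabla p$ and $\nabla w \wedge a_2 \leq \nabla z$. By distributivity, $\nabla w \leq \nabla(p \vee z)$, and by fullness, $w \leq p \vee z$. Since $w \wedge p \leq e$ and $w \wedge z \leq e$, we get $w \leq e$. As $\nabla\Box x \leq x$, the variety satisfies
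\[
\Box\psi(a_1,p) \leq (\psi(a_2,z) \wedge \Box(a_1 \vee a_2)) \to e.
\]
In the second span, put $a_1=\{u\}$ and $a_2=\{v\}$ in $T_1$ and $e=0_0$, so that $\Box(a_1 \vee a_2)=1_0$. In $\A_1$, take $p=\{t_2\} \in T_0$. Then, $a_1 \leq \nabla p$, so $\psi(a_1,p)=\{t_1\} \in T_0$ and the left side is $\{t_1\} \in T_{-1}$. In $\A_2$, take $z=\{t_1\} \in T_0$. Then, $a_2 \leq \nabla z$, so $\psi(a_2,z)=\{t_2\} \in T_0$ and the right side is $\{t_1\} \in T_{-1}$. Any $d \in A_0$ above the left side satisfies $d \geq 1_{-1}$, so it is not below the right side.
\end{proof}

\begin{lemma}\label{CraigNonDist}
If $C \subseteq \{X,Fu\}$, then $\V(C)$ does not have Craig interpolation.
\end{lemma}
\begin{proof}
Write $h$ for $a_1 \vee a_2$ and put
\begin{align*}
s&=(h \to (\nabla p_1 \vee \nabla p_2)) \wedge (\nabla p_1 \to a_1) \wedge (\nabla p_2 \to a_2),\\
t&=(z \wedge h) \to ((z \wedge a_1) \vee (z \wedge a_2)).
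\end{align*}
For $w=\nabla s \wedge z \wedge h$, we have $w \leq \nabla p_1 \vee \nabla p_2$ and $w \wedge \nabla p_i \leq z \wedge a_i$. By \eqref{S}, every $\nabla$-algebra satisfies $s \leq t$.

We use three links $\mathsf{O}_k \to \mathsf{E}_k$ as in Example \ref{Inclusion}. Let $\mathsf{E}_0$ be the Boolean lattice with the atoms $a_1$ and $a_2$, and let $\mathsf{E}_2$ be the five-element diamond with the atoms $a_1$, $a_2$ and $z$. Put $O_0=O_2=\{0,1\}$. Let $\mathsf{E}_1=\wp(\mathbb{Z}/4\mathbb{Z})$ and let $O_1$ consist of all unions of the sets $\{i,i+1\}$. Embed $\mathsf{E}_0$ into $\mathsf{E}_1$ by $a_1 \mapsto \{0,2\}$ and $a_2 \mapsto \{1,3\}$. If $a \nleq b$ in $\mathsf{E}_0$, then $a \Rightarrow b$ is the least element in all three links. For $k=1$, this is because each $\{i,i+1\}$ meets both $a_1$ and $a_2$. Hence, we have embeddings of links. Continue each link by $\mathsf{E}_k \to B(\mathsf{E}_k)$ and pad with $\mathbf{1}$ on the left and identities on the right. By Lemma \ref{Envelope} and Theorem \ref{TowerThm}, we get a span in $\V(X,Fu)$, with $a_1,a_2,z \in T_1$.

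In $\A_1$, take $p_1=\{3,0\}$, $p_2=\{1,2\}$ and $c=\{0,1\}$ in $T_0$. Then, $\nabla p_1 \vee \nabla p_2=h$ and $\nabla c \wedge \nabla p_i \leq a_i$, so $s \geq c>0_0$. In $\A_2$, we have $t=z \to 0_1=0_0$. Thus, no element of $A_0$ lies between $s$ and $t$.
\end{proof}

\begin{theorem}\label{MainCIP}(Craig interpolation)
Let $\VV$ be a basic variety defined by $C$. Then, $\VV$ has Craig interpolation iff it is normal, or it is distributive and $C$ contains neither $Fa$ nor $Fu$.
\end{theorem}
\begin{proof}
Assume that the condition holds. If $\VV$ is normal and Heyting, use Theorem \ref{MainAP} and Lemma \ref{Bridge}. Otherwise, $C \subseteq \{D,N,R,L\}$, by Lemma \ref{Decode} in the normal case and by the assumption in the other. The spans of free algebras are then tight by Lemma \ref{Glue}. They have superamalgams by Lemma \ref{TightDist} if $\VV$ is distributive, and by Lemma \ref{TightNormal} if it is not. Hence, Lemma \ref{Bridge} applies again.

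Assume that the condition fails. Then, $\VV$ is not normal, so $C \subseteq \{D,X,Y\}$ for some $X$ and $Y$. If $\VV$ is distributive, then $Y \in C$ and Lemma \ref{CraigFaFu} applies. If it is not, Lemma \ref{Decode} gives $\VV=\V(C)$ with $C \subseteq \{X,Fu\}$, and Lemma \ref{CraigNonDist} applies.
\end{proof}

\end{document}
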